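\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\chiss}[1]{\ensuremath{\chi_{\mathrm{ss}}'(#1)}}
\newenvironment{proofclaim}
  {\noindent\emph{Proof.}}{\hfill$\blacklozenge$\par\medskip}

\begin{document}

\title{{\bf Short Proofs of the Degree Bounds\\ for Semistrong Edge-Coloring}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge-coloring is {\em semistrong} if each color class is a matching
whose edges are all pendant in the subgraph induced by the vertices it covers.
Lu\v{z}ar, Mockov\v{c}iakov\'{a}, and Sot\'{a}k proved that $\Delta^2$ colors suffice
for graphs of maximum degree $\Delta$,
and that $8$ suffice for connected subcubic graphs other than $K_{3,3}$.
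Lin and Lin extended the second result to the bound $\Delta^2-1$ for all $\Delta\ge3$.
We derive all three theorems by minimizing one sum over all assignments of colors, proper or not.
The bound $\Delta^2$ follows by averaging,
and one more color is saved by rotating the colors on a single cycle.
The proofs also apply to multigraphs and to list colorings.
\end{abstract}

\section{Introduction}

An edge-coloring of a graph $G$ is {\em proper} if its color classes are matchings,
and {\em strong} if they are induced matchings.
Erd\H{o}s and Ne\v{s}et\v{r}il (see~\cite{Erd88}) conjectured that
$\frac54\Delta^2$ colors suffice for a strong edge-coloring,
where $\Delta$ denotes the maximum degree of $G$.
We are concerned with two relaxations of this notion.

The first is due to Gy\'{a}rf\'{a}s and Hubenko~\cite{GyaHub05}.
Call a matching $M$ {\em semistrong} if, for each $uv\in M$,
at least one of $u$ and $v$ has just one neighbor in $G[V(M)]$.
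A {\em semistrong edge-coloring} partitions $E(G)$ into such matchings,
and the {\em semistrong chromatic index} $\chiss{G}$ is the smallest possible number of parts.
The second is due to He and Lin~\cite{HeLin17}.
A proper edge-coloring is {\em $(0,1)$-relaxed strong}
if each edge shares its color with at most one edge at distance $2$ from it.

Lu\v{z}ar, Mockov\v{c}iakov\'{a}, and Sot\'{a}k showed that $\Delta^2$ colors
are enough to meet both requirements at once, and they improved the bound for subcubic graphs.

\begin{theorem}[Lu\v{z}ar, Mockov\v{c}iakov\'{a} \& Sot\'{a}k~\cite{LMS24}]
\label{thm:main}
Every graph $G$ of maximum degree $\Delta$ has an edge-coloring with at most $\Delta^2$ colors
that is both semistrong and $(0,1)$-relaxed strong. In particular,
$$
  \chiss{G}\le\Delta^2\,.
$$
\end{theorem}

\begin{theorem}[Lu\v{z}ar, Mockov\v{c}iakov\'{a} \& Sot\'{a}k~\cite{LMS24}]
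\label{thm:cubic}
If $G$ is connected, has maximum degree $3$, and is not $K_{3,3}$, then
$$
  \chiss{G}\le 8\,.
$$
\end{theorem}

These bounds are attained by $K_{\Delta,\Delta}$ and by the $5$-prism, respectively~\cite{LMS24}.
The same authors conjectured an extension of Theorem~\ref{thm:cubic} to other degrees,
which Lin and Lin proved in the following form.

\begin{theorem}[Lin \& Lin~\cite{LinLin23}]
\label{thm:brooks}
If $G$ is connected, has maximum degree $\Delta\ge3$, and is not $K_{\Delta,\Delta}$,
then $G$ has an edge-coloring with at most $\Delta^2-1$ colors
that is both semistrong and $(0,1)$-relaxed strong.
\end{theorem}

The only earlier proofs we know of are the original ones.
For Theorem~\ref{thm:main}, the edges near a given edge are divided into three kinds,
a greedy coloring excludes conflicts of two kinds,
and conflicts of the third kind are minimized subject to this restriction.
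The proof of Theorem~\ref{thm:cubic} has twelve claims:
it excludes bridges, triangles, and $4$-cycles from a minimal counterexample, largely by Hall's theorem,
and then analyzes a coloring that minimizes two parameters in turn.
The proof of Theorem~\ref{thm:brooks} distinguishes six types of edges at distance $2$,
treats a family of graphs on $2\Delta$ vertices separately,
and again studies a two-parameter minimum in a series of claims.

In this paper, we prove the three theorems together, using no outside result.
One weight on pairs of edges replaces the classification of conflicts,
and we minimize the total weight of monochromatic pairs with no restriction on the coloring.
For Theorem~\ref{thm:main}, whose proof was already short,
this removes the greedy stage and the separate count of $4$-cycles.
The larger gain is in Theorems~\ref{thm:cubic} and~\ref{thm:brooks}.
Since improper colorings are allowed, a defect can be passed to any adjacent edge at no cost.
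We send it once around a cycle and obtain a contradiction by looking at four edges.

Several ingredients are borrowed.
The minimization is a weighted form of Lov\'{a}sz's partition argument~\cite{Lov66},
and minimizing conflicts is also the idea of the proof of Theorem~\ref{thm:main} in~\cite{LMS24}.
For edges at distance $2$, our weights are implicit in counts made by Lin and Lin~\cite{LinLin23}
and by Baste and Rautenbach~\cite{BasRau18},
who proved the bound $\Delta^2$ for partitions into acyclic matchings and determined the extremal graph.
Passing a color to an adjacent edge is used in~\cite{BasRau18,LinLin23},
and colors are shifted along induced paths in~\cite{LMS24}.
Moving a defect through a graph is also familiar from proofs of Brooks' theorem (see~\cite{CraRab15}).
What we add is the unrestricted weighted formulation and the short final argument that it permits.

Section~\ref{sec:prel} defines the weights.
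Theorem~\ref{thm:main} is proved in Section~\ref{sec:gen},
and Theorems~\ref{thm:cubic} and~\ref{thm:brooks} in Section~\ref{sec:brooks}.
Section~\ref{sec:con} gives the extension to lists and recalls a remaining conjecture.

\section{Preliminaries}
\label{sec:prel}

Graphs are finite and loopless, and have at least one edge. Parallel edges are allowed.
We write $N(x)$ for the set of vertices adjacent to $x$,
$d(x)$ for the number of edges at $x$, and $[k]=\{1,\dots,k\}$.
Two distinct edges are {\em adjacent} if they share an endvertex,
and {\em at distance $2$} if they are not adjacent but some edge is adjacent to both.
A {\em $k$-coloring} is an arbitrary map $\sigma\colon E(G)\to[k]$.

For edges $e$ and $f$, let the {\em weight} $w(e,f)$ be the number of ordered pairs $(x,y)$
of adjacent vertices with $x$ an endvertex of $e$ and $y$ an endvertex of $f$.
Then $w(e,f)=w(f,e)$ and $w(e,e)=2$.
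Adjacent edges $uv$ and $uz$ have weight at least $2$, because of the pairs $(u,z)$ and $(v,u)$.

Given a $k$-coloring $\sigma$, the {\em load} of a color $\alpha$ at an edge $e$ is
$$
  \ell_\sigma(e,\alpha)=\sum_{f\ne e,\ \sigma(f)=\alpha} w(e,f)\,.
$$
Since a vertex $y$ lies on $d(y)$ edges, the loads at $e=uv$ satisfy
\begin{equation}
\label{eq:sum}
  \sum_{\alpha}\ell_\sigma(e,\alpha)
  =\sum_{y\in N(u)}d(y)+\sum_{y\in N(v)}d(y)-w(e,e)
  \le 2(\Delta^2-1)\,.
\end{equation}
We call $e$ {\em heavy} if $\ell_\sigma(e,\sigma(e))\ge2$.

\begin{lemma}
\label{lem:light}
A coloring with no heavy edge is semistrong and $(0,1)$-relaxed strong.
\end{lemma}

\begin{proof}
Adjacent edges of the same color would be heavy, so every color class $M$ is a matching.
For $uv\in M$, the load of its own color counts the adjacent pairs
between $\{u,v\}$ and $V(M)\setminus\{u,v\}$, so there is at most one such pair.
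Hence $u$ or $v$ has just one neighbor in $G[V(M)]$,
and at most one edge of $M$ is at distance $2$ from $uv$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:gen}

Call a $k$-coloring {\em optimal} if, among all $k$-colorings, it minimizes the sum of $w(e,f)$
over the unordered pairs of distinct edges of the same color.
Recoloring an edge $e$ with $\alpha$ changes this sum by
$\ell_\sigma(e,\alpha)-\ell_\sigma(e,\sigma(e))$.
Thus an optimal coloring $\sigma$ satisfies
\begin{equation}
\label{eq:opt}
  \ell_\sigma(e,\sigma(e))\le\ell_\sigma(e,\alpha)
  \qquad\text{for all $e\in E(G)$ and $\alpha\in[k]$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an optimal $\Delta^2$-coloring.
At a heavy edge, all $\Delta^2$ colors would have load at least $2$ by~\eqref{eq:opt},
contrary to~\eqref{eq:sum}. So Lemma~\ref{lem:light} applies.
\end{proof}

\section{Proof of Theorems~\ref{thm:cubic} and~\ref{thm:brooks}}
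\label{sec:brooks}

Theorem~\ref{thm:cubic} follows from the case $\Delta=3$ of Theorem~\ref{thm:brooks},
which we prove by examining equality in the argument above.

\begin{proof}[Proof of Theorem~\ref{thm:brooks}]
All colorings in this proof are $(\Delta^2-1)$-colorings.
By Lemma~\ref{lem:light}, it is enough to show that optimal colorings have no heavy edge.
Suppose that one of them does.

\begin{claim}
\label{cl:move}
Let $e=uv$ be heavy in an optimal coloring $\sigma$, and let $f$ be adjacent to $e$. Then
\begin{itemize}
\item[$(i)$] every color has load exactly $2$ at $e$, and $|N(u)|=|N(v)|=\Delta$;
\item[$(ii)$] recoloring $e$ with $\sigma(f)$ gives an optimal coloring in which $f$ is heavy.
\end{itemize}
\end{claim}

\begin{proofclaim}
By~\eqref{eq:opt}, each of the $\Delta^2-1$ colors has load at least $2$ at $e$.
So equality holds in~\eqref{eq:sum}, which gives $(i)$.
As all loads at $e$ are equal, recoloring $e$ preserves optimality.
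Once $e$ has the color of $f$, the edge $f$ is heavy, since $w(f,e)\ge2$.
\end{proofclaim}

We call the recoloring in $(ii)$ a {\em move from $e$ to $f$}.
It changes the color of no edge other than $e$, and it can be followed by a move from $f$.

\begin{claim}
\label{cl:regular}
$G$ is simple, $\Delta$-regular, and triangle-free.
\end{claim}

\begin{proofclaim}
Since $G$ is connected, a sequence of moves reaches any given edge.
So every edge is heavy in some optimal coloring.
By Claim~\ref{cl:move}$(i)$, every vertex has $\Delta$ distinct neighbors,
and no two distinct edges have weight greater than $2$.
The first fact makes $G$ simple and $\Delta$-regular.
The second excludes triangles, because two edges of a triangle have weight $3$.
\end{proofclaim}

\begin{claim}
\label{cl:cycle}
There are an induced cycle $C$ and a vertex $x\notin V(C)$ with exactly one neighbor on $C$.
\end{claim}

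\begin{proofclaim}
By Claim~\ref{cl:regular}, $G$ has finite girth $g\ge4$.
If $g\ge5$, let $C$ be a shortest cycle.
It is induced and $\Delta\ge3$, so some $x\notin V(C)$ has a neighbor on $C$.
A second such neighbor would give a cycle of length at most $\lfloor g/2\rfloor+2<g$.

If $g=4$, take a maximal complete bipartite subgraph with parts $A$ and $B$ of size at least $2$.
It is induced, as $G$ is triangle-free,
and it is not all of $G$, as $G$ is regular and is not $K_{\Delta,\Delta}$.
So, by connectivity and symmetry, we may assume that some $x\notin A\cup B$ has a neighbor $a\in A$.
Then $x$ has no neighbor in $B$, and by maximality it is not adjacent to some $a'\in A$.
Let $C$ be a $4$-cycle through $a$, $a'$, and two vertices of $B$.
\end{proofclaim}

Write $C=(v_1,\dots,v_n)$, where $n\ge4$ and $v_1$ is the neighbor of $x$.
Put $e=xv_1$ and $e_i=v_iv_{i+1}$ for $i\in[n]$, with $v_{n+1}=v_1$.
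Choose an optimal coloring $\sigma$ in which $e$ is heavy, and let $c_i=\sigma(e_i)$.
Now make the moves
$$
  e\to e_1\to e_2\to\dots\to e_n\to e\,.
$$
The result is an optimal coloring $\tau$ in which $e$ is heavy again.
It has $\tau(e_i)=c_{i+1}$ for $i<n$ and $\tau(e_n)=\tau(e)=c_1$,
and it agrees with $\sigma$ on all other edges.
By the choice of $C$ and $x$, exactly four edges $f$ of $C$ have $w(e,f)>0$:
$$
\begin{array}{c|cccc}
  f         & e_{n-1} & e_n & e_1 & e_2\\ \hline
  w(e,f)    & 1       & 2   & 2   & 1\\
  \sigma(f) & c_{n-1} & c_n & c_1 & c_2\\
  \tau(f)   & c_n     & c_1 & c_2 & c_3
\end{array}
$$

We apply Claim~\ref{cl:move}$(i)$ to the color $c_n$ three times.
Before the first move, $e_n$ alone supplies the whole load of $c_n$ at $e$.
So the edges outside $C$ contribute nothing to this load, in $\sigma$ and hence also in $\tau$.

After the first move, $e_1$ is heavy, and $e_n$ alone supplies the whole load of $c_n$ at $e_1$.
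The edges $e$, $e_2$, $e_3$ differ from $e_1$ and $e_n$, have positive weight with $e_1$,
and at this moment have the colors $c_1$, $c_2$, $c_3$.
Therefore $c_n\notin\{c_1,c_2,c_3\}$.

After the last move, the table thus gives $\ell_\tau(e,c_n)=w(e,e_{n-1})=1$.
But $e$ is heavy in the optimal coloring $\tau$, so this load must be $2$, a contradiction.
\end{proof}

\section{Conclusion}
\label{sec:con}

The proofs recolor one edge at a time, and so they carry over to lists.

\begin{corollary}
The colorings in Theorems~\ref{thm:main} and~\ref{thm:brooks} can be chosen from arbitrary lists
of $\Delta^2$ and $\Delta^2-1$ colors, respectively, assigned to the edges.
\end{corollary}

\begin{proof}
Minimize the same sum over the colorings from the lists.
Then~\eqref{eq:opt} holds for each $\alpha$ in the list of $e$,
which suffices for the proof of Theorem~\ref{thm:main}.
With lists of size $\Delta^2-1$, equality again holds in~\eqref{eq:sum} at a heavy edge $e$:
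the colors in its list have load $2$, and all others have load $0$.
In particular, the color of any edge adjacent to $e$ is in the list of $e$, so every move is permitted.
The rest of Section~\ref{sec:brooks} needs only that each load at a heavy edge is $0$ or $2$.
\end{proof}

The assumption $\Delta\ge3$ was used only in Claim~\ref{cl:cycle}.
It cannot be dropped, since $\chiss{C_7}=4$~\cite{LinLin23}.

With fewer than $\Delta^2-1$ colors, a heavy edge no longer forces equality in~\eqref{eq:sum},
so we cannot conclude that moves preserve optimality.
Our argument therefore does not settle the following conjecture.

\begin{conjecture}[Lu\v{z}ar, Mockov\v{c}iakov\'{a} \& Sot\'{a}k~\cite{LMS24}]
The only connected graphs of maximum degree $3$ with semistrong chromatic index greater than $7$
are $K_{3,3}$ and the $5$-prism.
\end{conjecture}

\end{document}
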